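\documentclass[aps,pra,floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Sep}{{\cal S}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ve}{\varepsilon}
\begin{document}

\title{Threshold for Sudden Death of Entanglement in a Multi-Qubit Open System
with Quantum Nondemolition Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much dephasing is needed to remove all entanglement from $L$
qubits whose environment induces Ising phases through a quantum nondemolition
interaction. For every matrix of phases, the critical value of the single-qubit
coherence is $1/(1+Q)$, up to a power of $\ln L$. The number $Q$ is explicit: it
counts the qubits that register a pattern of spin flips, per flipped spin. Below
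the threshold the state is exactly fully separable. For couplings falling as
$r^{-\nu}$ in $D$ dimensions and dephasing rate $\gamma$, the lifetime of
entanglement is $\gamma^{-1}(1-\nu/D)\ln L$ to leading order if $\nu<D$, of order
$\ln\ln L$ if $\nu=D$, and bounded if $\nu>D$. For a chain in an Ohmic squeezed
thermal bath, two well separated qubits disentangle permanently at every nonzero
temperature, whereas $L$ qubits do so only above a temperature of order $\ln L$.
\end{abstract}

\maketitle

\section{Introduction}

An environment shared by several qubits acts on them in two ways. It destroys
their coherence, and it carries an interaction which can entangle them
\cite{braun}. The competition is simplest for a quantum nondemolition (QND)
coupling, which commutes with the system Hamiltonian. The reduced dynamics is then
known in closed form for any number of qubits \cite{reina,brs}. It is much harder
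to decide when the resulting mixed state is entangled, and in particular whether
entanglement ends at a finite time, an effect known as sudden death \cite{ye}.

Banerjee, Ravishankar and Srikanth \cite{brs} studied this question for two qubits
in a squeezed thermal bath. Their plots of the concurrence show sudden death for
distant qubits (the localized regime), and a ringing down for nearby qubits (the
collective regime). Closed formulas for the two-qubit negativity in related models
have since been given \cite{hidaka,smetana}.

For many qubits the basic object is a dephased weighted graph state. D\"ur,
Briegel and Hein \cite{db} bounded its lifetime by sharing the noise among the
gates (see also \cite{fujii,atallah}). The coherence allowed by their argument is
exponentially small in the degree of the graph. Kay \cite{kay} found the exact
separability threshold of unweighted trees. Rajakumar, Watson and Liu \cite{rwl}
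treated dephasing as site percolation and obtained classical simulability, which
is a different property from separability. Gong and Ashida \cite{gong} proved
sudden death at a time independent of $L$, for noninteracting systems with a
unique steady state of full rank. QND dynamics has no unique steady state.

The strongest general results concern Gibbs states. Bakshi, Liu, Moitra and Tang
\cite{blmt} proved full separability at high temperature. Putterman, Zlokapa and
Cotler \cite{pzc} found the optimal scaling of that temperature, and Kiani
\cite{kiani} the optimal constant. These thresholds are sharp for the worst member
of a class of Hamiltonians, and do not locate the threshold of a given member. A
dephased weighted graph state is a Gibbs state, but each term of its Hamiltonian
acts on a whole neighborhood. For weak long-range couplings the Pauli weight of
such a term is exponential in the total coupling of a qubit, and the resulting
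bounds are exponentially small in that quantity.

Here we locate the threshold of \emph{each} weighted graph state, up to a power of
$\ln L$, with no assumption on the range, sign or geometry of the couplings. The
decoherence exponent at which entanglement dies is thereby fixed up to an additive
$O(\ln\ln L)$. The main new step is an argument which turns the separability of a
\emph{typical} random subsystem into the \emph{exact} separability of the whole.

The material is arranged in the following way. Section II recalls the multi-qubit
dynamics. Section III states the threshold theorem and proves that entanglement is
present above the threshold. Section IV proves separability below it. Section V
applies the result to graph states and long-range interactions. In Section VI we
return to the Ohmic bath of \cite{brs}, and find that its localized regime behaves
differently for many qubits than for two. Section VII contains our conclusions.

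\section{QND dynamics of $L$ qubits in a squeezed thermal bath}

We set $\hbar=k_B=1$, take $L\ge2$, and write $\ell=1+\ln L$. The letters $c,C$
denote positive constants, absolute unless stated otherwise, and $\|\cdot\|$ is the
operator norm. The Hamiltonian of \cite{brs} is
\begin{equation}
H=\sum_{n}\Omega_nJ^n_z+\sum_k\omega_kb_k^\dagger b_k
+\sum_{n,k}J_z^n\,g_k\left(e^{-i\omega_kt_n}b_k^\dagger+e^{i\omega_kt_n}b_k\right),
\end{equation}
where $t_n$ is the transit time to qubit $n$. The bath has spectral density
$I(\omega)$. It starts uncorrelated with the qubits, in a thermal state of
temperature $T$ squeezed by $\alpha\ge0$. We use the Pauli matrices $X$ and
$Z=2J_z$, and the ladder operators $J_\pm$.

Label the eigenbasis by $z\in\{\pm1\}^L$. To the matrix element $(z,z')$ attach
\begin{equation}
s=\tfrac12(z+z'),\qquad \sigma=\tfrac12(z-z').
\end{equation}
We call $\sigma\in\{0,\pm1\}^L$ the flip pattern, and write $|\sigma|$ for its
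number of nonzero entries. Note that $s_n\sigma_n=0$ for each $n$. In the
interaction picture $\rho(t)=K_t\circ\rho(0)$, where $\circ$ is the entrywise
product and \cite{reina,brs}
\begin{equation}
K_t(z,z')=\exp\left[-\sigma^T\Gamma\sigma+i\,s^T(\Theta+\Lambda)\sigma\right].
\label{kernel}
\end{equation}
The real matrices $\Theta$ and $\Lambda$ are
\begin{equation}
\Theta_{nm}=\int_0^\infty\! d\omega\,I\,\frac{\omega t-\sin\omega t}{\omega^2}
\cos\omega(t_n-t_m),\qquad
\Lambda_{nm}=\int_0^\infty\! d\omega\,I\,\frac{1-\cos\omega t}{\omega^2}
\sin\omega(t_n-t_m).
\label{phases}
\end{equation}
The real symmetric matrix $\Gamma$ obeys
\begin{equation}
e^{-2\alpha}\Gamma^0\le\Gamma\le e^{2\alpha}\Gamma^0,\qquad
x^T\Gamma^0x=\int_0^\infty\! d\omega\,I\coth\frac{\omega}{2T}\,
\frac{1-\cos\omega t}{\omega^2}\,|\hat x(\omega)|^2,
\label{gamma}
\end{equation}
with $\hat x(\omega)=\sum_nx_ne^{i\omega t_n}$. Indeed, each mode is displaced by
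an amount linear in $z$. Its contribution to $\sigma^T\Gamma\sigma$ is
proportional to the squared modulus of the relative displacement, and squeezing
rescales that modulus by a factor between $e^{-\alpha}$ and $e^\alpha$.

Let $\Sep$ be the closed convex cone generated by tensor products of positive
semidefinite one-qubit operators. We call its members separable, always meaning
fully separable. We use three elementary facts.

(S1) $\Sep$ is closed under $\circ$, by the Schur product theorem.

(S2) $e^{iu^T\sigma}\in\Sep$ for real $u$. Averaging over Gaussian $u$ gives
$e^{-\sigma^TG\sigma}\in\Sep$ for real $G\ge0$.

(S3) Fixing $z_n=z'_n$ at some sites leaves a separable operator separable.

The equal superposition of all $z$ evolves into $2^{-L}K_t$. By (S1), this state
is separable if and only if \emph{every} separable initial state is separable at
time $t$. It therefore suffices to study the kernel $K_t$.

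\section{Characterization of the threshold}

\subsection{Statement of the result}

We first take $\Lambda=0$ and equal, independent dephasing:
\begin{equation}
K_\ve(z,z')=\ve^{|\sigma|}\,e^{is^T\Theta\sigma},\qquad 0\le\ve\le1 .
\end{equation}
Here $\Theta$ is any real symmetric matrix. Thus $2^{-L}K_\ve$ is the weighted
graph state produced by $\exp(\frac i2\sum_{n<m}\Theta_{nm}Z_nZ_m)$, with the
coherence of each qubit reduced by the factor $\ve$. By (S1) there is a number
$\ve_c$ such that $K_\ve\in\Sep$ exactly when $\ve\le\ve_c$. We put
$\Gamma_c=\ln(1/\ve_c)$. Define
\begin{equation}
Q=\max_{\sigma\ne0}\ \frac1{|\sigma|}\sum_{m:\,\sigma_m=0}\sin^2(\Theta\sigma)_m .
\label{Q}
\end{equation}
The $m$th term measures how well qubit $m$ distinguishes the two branches of a
superposition with flip pattern $\sigma$. So $Q$ counts records per flipped spin,
much like the redundancy in quantum Darwinism \cite{zurek}.

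\begin{theorem}\label{main}
For every $L$ and every real symmetric $\Theta$,
\begin{equation}
\frac{c}{(1+Q)\,\ell^{6}}\ \le\ \ve_c\ \le\ \frac{\ln(1+2Q)}{2Q},
\label{eqmain}
\end{equation}
where the right side is read as $1$ if $Q=0$. In particular
$\Gamma_c=\ln(1+Q)+O(\ln\ell)$, uniformly in $\Theta$.
\end{theorem}

The last statement uses $Q<L$. Choosing $|\sigma|=1$ in (\ref{Q}), and using the
subadditivity of $|\sin|$, we get
\begin{equation}
\max_n\sum_{m\ne n}\sin^2\Theta_{mn}\ \le\ Q\ \le\ \max_n\sum_{m\ne n}|\sin\Theta_{mn}|.
\label{Qbounds}
\end{equation}
Single flips do not suffice in general. If all couplings equal
$\theta\in[2/L,1]$, the left side is of order $L\theta^2$, while flipping
$\lfloor1/\theta\rfloor$ spins shows that $Q$ is of order $L\theta$.

The diagonal of $\Theta$ plays no role. Adding $\pi$ to
$\Theta_{nm}=\Theta_{mn}$ conjugates $K_\ve$ by $Z_nZ_m$ and does not change $Q$.
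In proving Theorem \ref{main} we therefore assume $\Theta_{nn}=0$ and
$|\Theta_{nm}|\le\pi/2$.

\subsection{Entanglement above the threshold}

We apply the partial transpose test \cite{ppt}, which was used for unweighted
graphs in \cite{kay}. Introduce the one-qubit operators
\begin{equation}
\varrho_\ve(\psi)=1+\ve\,(e^{i\psi}J_++e^{-i\psi}J_-),\qquad
\zeta_\ve(\phi)=e^{i\phi Z}+\ve X .
\end{equation}
With $\varrho=1+\ve X$ and $V=e^{i\phi Z/2}$, we have
$\varrho_\ve(\phi)=V\varrho V^\dagger$ and $\zeta_\ve(\phi)=V\varrho V$.

Suppose that $K_\ve\in\Sep$ with $0<\ve<1$. Let $\tau$ attain the maximum in
(\ref{Q}), and put $S=\supp\,\tau$ and $\phi_m=(\Theta\tau)_m$. Remove the
couplings within the complement of $S$ by a unitary acting on that complement.
Then compress $S$ to the span of $|\tau\rangle$ and $|{-\tau}\rangle$, and
transpose on $S$. The resulting matrix must be positive semidefinite:
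\begin{equation}
\begin{pmatrix}
\bigotimes_m\varrho_\ve(\phi_m)&\ve^{|\tau|}\bigotimes_m\zeta_\ve(\phi_m)^\dagger\\[2pt]
\ve^{|\tau|}\bigotimes_m\zeta_\ve(\phi_m)&\bigotimes_m\varrho_\ve(-\phi_m)
\end{pmatrix}\ge0 ,
\end{equation}
where $m$ runs over the complement of $S$. Hence
\begin{equation}
\ve^{|\tau|}\prod_m\|N(\phi_m)\|\le1,\qquad
N(\phi)=\varrho^{-1/2}\zeta_\ve(-2\phi)\,\varrho^{-1/2}.
\label{ppt}
\end{equation}
In the eigenbasis of $X$, the diagonal entries of $N$ are
$(\cos2\phi\pm\ve)/(1\pm\ve)$. Both off-diagonal entries equal
$-i\sin2\phi/\sqrt{1-\ve^2}$. So $\det N=1$, and
\begin{equation}
\left(\|N\|-\|N\|^{-1}\right)^2=\Tr N^\dagger N-2=(N_{11}-N_{22})^2
=\left(\frac{4\ve\sin^2\phi}{1-\ve^2}\right)^2 .
\end{equation}
By the concavity of $\mathrm{arsinh}$ on $[0,\infty)$,
\begin{equation}
\ln\|N\|=\mathrm{arsinh}\,\frac{2\ve\sin^2\phi}{1-\ve^2}
\ge\sin^2\phi\,\ln\frac{1+\ve}{1-\ve}\ge2\ve\sin^2\phi .
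\end{equation}
Equation (\ref{ppt}) now gives $\ve e^{2Q\ve}\le1$. With $y=2Q\ve$ we obtain
$e^y-1\le ye^y\le2Q$. This proves the upper bound in (\ref{eqmain}).

\section{Full separability below the threshold}

As in \cite{rwl}, we view dephasing as leaving a random set $A$ of qubits
coherent and measuring the others. We show that a typical $A$ carries a separable
state. The atypical sets cannot be discarded, since we want exact separability.
Subsections D and E absorb them into the typical ones.

A \emph{witness} is a Hermitian $W$ with $\Tr WY\ge0$ for all $Y\in\Sep$. A
Hermitian operator lies in $\Sep$ if and only if every witness is nonnegative on
it.

\subsection{Two elementary criteria}

The first criterion is the measurement and feedback construction of Kafri, Taylor
and Milburn \cite{ktm} (see also \cite{li}).

\begin{lemma}\label{gauss}
For every real matrix $M$, the kernel $\exp(-\|M\|\,|\sigma|+is^TM\sigma)$ is
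separable.
\end{lemma}

\begin{proof}
Let $M\ne0$ and $v=1/\|M\|$. For $u\in\mathbb R^L$, the function
$k_u(z)=(2\pi v)^{-L/4}\exp(-\|u-z\|_2^2/4v+iu^TMz/2)$ is a product over the
sites. Therefore
\[
\int du\,k_u(z)\overline{k_u(z')}
=\exp\left(-\frac{|\sigma|}{2v}-\frac v2\|M\sigma\|_2^2+is^TM\sigma\right)
\]
is separable. Multiply it by the kernel in (S2) with
$G=\frac12(\|M\|-vM^TM)\ge0$.
\end{proof}

Lemma \ref{gauss} with $M=\pm\Lambda$, together with (S1) and (S2), extends
Theorem \ref{main} to the general kernel (\ref{kernel}):
\begin{equation}
\lambda_{\min}(\Gamma)-\|\Lambda\|\ge\Gamma_c\ \Rightarrow\ K_t\in\Sep,\qquad
\lambda_{\max}(\Gamma)+\|\Lambda\|<\Gamma_c\ \Rightarrow\ K_t\notin\Sep .
\label{general}
\end{equation}
For the first implication, factor $K_t$ into $K_{\ve_c}$ and separable kernels.
For the second, multiply $K_t$ by separable kernels to obtain $K_\ve$ with
$\ve>\ve_c$.

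Next, let $P_0,\dots,P_3$ project on the four equatorial states with azimuths
$k\pi/2$. Then $J_\pm=\frac12\sum_k(\pm i)^kP_k$ and $1=\frac12\sum_kP_k$.
Conjugation by $e^{\lambda Z/2}$, with $\lambda$ real, fixes $J_\pm$ and sends $1$
to $e^{\lambda Z}$. Let $\tau$ have support $S$, and let $Y$ be a separable
operator on the other qubits. The triangle inequality gives, for every witness
and all real $\lambda_n$,
\begin{equation}
\left|\Tr W\big(|\tau\rangle\langle-\tau|\otimes Y\big)\right|\le
\sum_{z_S}e^{\sum_{n\in S}\lambda_nz_n}\,
\Tr W\big(|z_S\rangle\langle z_S|\otimes Y\big).
\label{flip}
\end{equation}
Its first consequence is a version of the usual bound near the identity
(compare \cite{pzc,kiani}).

\begin{lemma}\label{ball}
Let $K$ be Hermitian with unit diagonal. If $|K(z,z')|\le w(\sigma)$ and
$\sum_{\sigma\ne0}w(\sigma)\le1$, then $K\in\Sep$.
\end{lemma}

\begin{proof}
Apply (\ref{flip}) with $\lambda_n=0$ to each off-diagonal entry. This gives
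$|\Tr W(K-1)|\le\sum_{\sigma\ne0}w(\sigma)\,\Tr W\le\Tr W$.
\end{proof}

\subsection{Estimates in terms of $Q$}

The function $\sin^2$ does not see large phases. By thinning the flip pattern we
can nevertheless control $h(\phi)=\min(\phi^2,|\phi|)$.

\begin{lemma}\label{huber}
Let $A$ be a set of sites. If $\sum_{m\in A}\sin^2(\Theta\sigma)_m\le q|\sigma|$
for all $\sigma$, then $\sum_{m\in A}h((\Theta\sigma)_m)\le Cq\ell\,|\sigma|$ for
all $\sigma$.
\end{lemma}

\begin{proof}
Fix $\sigma$. Form $\sigma^\delta$ by keeping each entry independently with
probability $\delta\le1/4$ and setting it to zero otherwise. For a fixed row $m$,
put $a_n=\Theta_{mn}\sigma_n$, $\phi=\sum_na_n$ and $v=\sum_na_n^2$. Then
\[
2\,\E\sin^2(\Theta\sigma^\delta)_m=1-\mathrm{Re}\,\chi(\delta),\qquad
\chi(\delta)=\prod_n\left(1-\delta+\delta e^{2ia_n}\right).
\]
We claim that, for $0<u\le1/4$,
\begin{equation}
\frac1u\int_0^u(1-\mathrm{Re}\,\chi)\,d\delta\ \ge\ c\min(1,u^2\phi^2).
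\label{avg}
\end{equation}
Since $|a_n|\le\pi/2$, we have
$|\chi|^2=\prod_n[1-4\delta(1-\delta)\sin^2a_n]\le e^{-\delta v}$. If
$v>|\phi|/4$, then $1-\mathrm{Re}\,\chi\ge1-e^{-\delta|\phi|/8}$, and (\ref{avg})
follows.

Suppose instead that $v\le|\phi|/4$ and $\phi\neq0$. With $e_n=e^{2ia_n}-1$ we
have $\chi'/\chi=\sum_ne_n/(1+\delta e_n)$. The bounds $|e_n|\le2|a_n|$,
$|e_n-2ia_n|\le2a_n^2$ and $|1+\delta e_n|\ge1/2$ give
$|\chi'/\chi-2i\phi|\le4v\le|\phi|$. So $\vartheta=\arg\chi$ is monotone, with
$|\phi|\le|\vartheta'|\le3|\phi|$. Also
$1-\mathrm{Re}\,\chi\ge\frac12(1-\cos\vartheta)$. Changing variable to $\vartheta$
bounds the left side of (\ref{avg}) below by $\frac16[1-\sin(u\phi)/(u\phi)]$.
This proves the claim.

Sum (\ref{avg}) over $m\in A$, and use the hypothesis for $\sigma^\delta$ with
$\E|\sigma^\delta|=\delta|\sigma|$. Writing $\phi_m=(\Theta\sigma)_m$, we get
\[
\sum_{m\in A}\min(u^{-2},\phi_m^2)\le Cq|\sigma|/u .
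\]
Integrate over $1/16L\le u\le1/4$. The right side gives $Cq|\sigma|\ln4L$. Put
$\mu=\max(1,|\phi_m|)\le2L$. The interval $[1/8\mu,1/4\mu]$ alone contributes
$\phi_m^2/8\mu=h(\phi_m)/8$ to the $m$th term on the left.
\end{proof}

We deduce that
\begin{equation}
\|\Theta\|\le C(1+Q)\,\ell^2 .
\label{norm}
\end{equation}
Lemma \ref{huber} applies to the set of all sites with $q=1+Q$, and gives
$\sum_mh((\Theta\sigma)_m)\le H_0|\sigma|$ with $H_0=C(1+Q)\ell\ge1$. Since
$|\phi|\le h+\sqrt h$, for $|\sigma|\le|\sigma'|$ we have
\[
|\sigma'^T\Theta\sigma|\le H_0|\sigma|+\sqrt{H_0|\sigma||\sigma'|}
\le2H_0\sqrt{|\sigma||\sigma'|}.
\]
By symmetry the final bound holds for all pairs. We pass to real vectors by level
sets, in the spirit of \cite{bl}. Order a unit vector so that
$|x_1|\ge|x_2|\ge\cdots$. Then $x=\sum_kc_k\sigma^{(k)}$, where
$c_k=|x_k|-|x_{k+1}|$, $x_{L+1}=0$, and $\sigma^{(k)}$ holds the signs of the
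first $k$ entries. Moreover
$\sum_kc_k\sqrt k\le\sum_k|x_k|/\sqrt k\le\sqrt\ell$. Hence
$\|\Theta\|\le2H_0\ell$.

\subsection{Typical sets of coherent qubits}

Split $\Theta=\Theta^{\rm s}+\Theta^{\rm w}$, where the strong part
$\Theta^{\rm s}$ contains the entries of modulus larger than $1/\ell$. A subscript
$A$ denotes a principal submatrix. Call a set $A$ \emph{good} if

(G1) $\sum_{m\in A}\sin^2(\Theta\sigma)_m\le5\ell|\sigma|$ for all
$\sigma\in\{0,\pm1\}^L$;

(G2) each connected component of the graph of $\Theta^{\rm s}_A$ has at most
$4\ell$ sites;

(G3) $\|\Theta^{\rm w}_A\|\le C_1$.

\noindent
The empty set is good, and every subset of a good set is good. Let $\mathbb P_\delta$
and $\E_\delta$ refer to a random set containing each site independently with
probability $\delta$. Put
\begin{equation}
p=\frac1{50(1+Q)\ell^2}.
\end{equation}

\begin{lemma}\label{typical}
For a suitable absolute constant $C_1$ and every $\delta\le2p$,
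$\mathbb P_\delta(A\text{ is good})\ge1/2$.
\end{lemma}

\begin{proof}
We show that each condition fails with probability at most $1/6$.

For fixed $\sigma$, the sum $U$ in (G1) has independent terms in $[0,1]$. So
$\E e^U\le\exp[(e-1)\delta(1+Q)|\sigma|]\le e^{|\sigma|}$. There are at most
$(2L)^k$ patterns with $|\sigma|=k$. By Markov's inequality, (G1) fails with
probability at most $\sum_{k\ge1}(2Le^{1-5\ell})^k<1/6$.

By (\ref{Qbounds}), $\sum_m\Theta_{mn}^2\le3Q$ for each $n$. The graph of
$\Theta^{\rm s}$ therefore has degree at most $3Q\ell^2$. In a graph of degree at
most $\Delta$, at most $(e\Delta)^{k-1}$ connected sets of size $k$ contain a given
site \cite{bckl}. Take $k=\lfloor4\ell\rfloor+1$. Then (G2) fails with probability
at most $L(3eQ\ell^2\delta)^{k-1}\le Le^{-(k-1)}<1/6$.

For (G3) we use a consequence of Theorem 1.1 of Tropp \cite{tropp}. If $M$ is a
symmetric $L\times L$ matrix with zero diagonal, then
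\[
\E_\delta\|M_A\|\le C\Big[\ell\max_{m,n}|M_{mn}|
+\sqrt{\delta\ell}\,\max_n\Big(\sum_mM_{mn}^2\Big)^{1/2}+\delta\|M\|\Big].
\]
The absolute row sums of $\Theta^{\rm s}$ are at most $3Q\ell$, so (\ref{norm})
gives $\|\Theta^{\rm w}\|\le C(1+Q)\ell^2$. All three terms are thus bounded by
constants when $M=\Theta^{\rm w}$. Markov's inequality completes the proof.
\end{proof}

A good set has two useful properties. First, with $\eta_0=e^{-C_1}/12\ell$,
\begin{equation}
\eta_0^{|\sigma|}\,e^{is^T\Theta_A\sigma}\ \text{ is separable on }A .
\label{goodsep}
\end{equation}
To see this, write it as the entrywise product of two kernels. The kernel
$e^{-C_1|\sigma|+is^T\Theta^{\rm w}_A\sigma}$ is separable by (G3) and Lemma
\ref{gauss}. The kernel $(12\ell)^{-|\sigma|}e^{is^T\Theta^{\rm s}_A\sigma}$ is a
tensor product over the components in (G2). Lemma \ref{ball} applies to each
factor, because $(1+1/6\ell)^{4\ell}\le e^{2/3}<2$.

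Second, (G1) and Lemma \ref{huber} give a number $H_1=C\ell^2\ge1$ such that
\begin{equation}
\sum_{m\in A}h\big((\Theta\sigma)_m\big)\le H_1|\sigma|\quad\text{for all }\sigma .
\label{goodh}
\end{equation}

\subsection{Adding arbitrary qubits to a good set}

Put $b=1/12H_1$ and $\eta=\frac12\eta_0b^{3/2}$, so that $\eta\ge c\,\ell^{-4}$.
For a pattern $\tau$ supported outside $A$, define an operator on all $L$ qubits by
\begin{equation}
K_A^\tau(z,z')=
\begin{cases}\eta^{|\sigma|}e^{is^T\Theta\sigma}&\text{if }\sigma=\tau\text{ outside }A,\\
0&\text{otherwise.}\end{cases}
\label{KA}
\end{equation}
The operator $K_A=K_A^0$ has coherence $\eta$ on $A$ and none elsewhere.

\begin{lemma}\label{harnack}
If $A$ is good, then $K_A\in\Sep$, and for every witness
$|\Tr WK_A^\tau|\le(e\eta)^{|\tau|}\,\Tr WK_A$.
\end{lemma}

\begin{proof}
Let $x\in[0,2\pi)$ and $y=\pm1$ be independent and uniform. Define
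\[
\xi=1+y\sqrt{1-b}\,Z+\eta_0\sqrt b\,(e^{ix}J_++e^{-ix}J_-),
\]
\[
g(x)=1+b\cos x,\qquad w_\phi=\cos\phi+b\cos x+\frac{iy\sin\phi}{\sqrt{1-b}} .
\]
Direct averaging gives
\begin{equation}
\varrho_\eta(\psi)=\E\,[g(x-\psi)\,\xi],\qquad \zeta_\eta(\phi)=\E\,[w_\phi\,\xi].
\label{hidden}
\end{equation}
We need two scalar estimates. Since $b\le1/2$,
\[
|w_\phi|^2=g(x)^2-2b\cos x\,(1-\cos\phi)+\frac{b\sin^2\phi}{1-b}
\le g(x)^2\,[1+16b\,h(\phi)] .
\]
Also $|(\ln g)'|\le2b$ and $|(\ln g)''|\le6b$. With $\lambda(x)=-g'(x)/g(x)$, the
error in the linear approximation of $\ln g$ satisfies
$|\ln g(x-\psi)-\ln g(x)-\lambda(x)\psi|\le\min(3b\psi^2,4b|\psi|)$. Thus
\begin{equation}
|w_\phi|\le g(x)\,e^{8bh(\phi)},\qquad
g(x)\,e^{\lambda(x)\psi}\le g(x-\psi)\,e^{4bh(\psi)} .
\label{scalar}
\end{equation}

Let $S=\supp\,\tau$, and let $R$ be the complement of $A\cup S$. Vectors on a
subset are extended by zero. Give each $m\in A$ its own pair $(x_m,y_m)$, and set
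\[
Y=|z_R\rangle\langle z_R|\otimes
\Big[e^{is_A^T\Theta\sigma_A+iz_R^T\Theta\sigma_A}\circ\bigotimes_{m\in A}\xi_m\Big].
\]
Replacing $\eta_0$ by $1$ in $\xi$ gives a positive matrix of rank one. So $Y$ is
separable, by (\ref{goodsep}), (S1) and (S2). Inserting (\ref{hidden}) in
(\ref{KA}), we find
\begin{align}
K_A&=\sum_{z_S,z_R}\E\Big[\prod_{m\in A}g\big(x_m-(\Theta z_S)_m\big)\;
|z_S\rangle\langle z_S|\otimes Y\Big],\label{dec1}\\
K_A^\tau&=\eta^{|\tau|}\sum_{z_R}e^{iz_R^T\Theta\tau}\,
\E\Big[\prod_{m\in A}w_{(\Theta\tau)_m}(x_m,y_m)\;
|\tau\rangle\langle-\tau|\otimes Y\Big].\label{dec2}
\end{align}
Equation (\ref{dec1}) shows that $K_A\in\Sep$. In (\ref{dec2}), apply (\ref{flip})
for each value of the random variables, with
$\lambda_n=\sum_{m\in A}\lambda(x_m)\Theta_{mn}$. By (\ref{scalar}) and
(\ref{goodh}), used for the patterns $\tau$ and $z_S$,
\[
\prod_{m\in A}|w_{(\Theta\tau)_m}|\;e^{\sum_{n\in S}\lambda_nz_n}\le
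e^{12bH_1|\tau|}\prod_{m\in A}g\big(x_m-(\Theta z_S)_m\big).
\]
Comparison with (\ref{dec1}) proves the lemma, since $12bH_1=1$.
\end{proof}

\subsection{From typical sets to exact separability}

Fix a witness $W$, and put $f(A)=\Tr WK_A$. A set drawn from $\mathbb P_p$ contains
$\supp\,\sigma$ with probability $p^{|\sigma|}$. Hence $\E_pK_A$ is the kernel
$K_\ve$ with $\ve=p\eta$. We must show that $\E_pf\ge0$.

If $B$ is disjoint from $A$, then $K_{A\cup B}$ is the sum of $K_A^\tau$ over all
$\tau$ supported in $B$. For good $A$, Lemma \ref{harnack} gives
\begin{equation}
|f(A\cup B)|\le(1+2e\eta)^{|B|}f(A)\le2^{|B|}f(A).
\label{growth}
\end{equation}
We extend $f$ from the good sets by a one-sided, multiplicative version of
McShane's formula \cite{mcshane}:
\begin{equation}
F(A)=\min\left\{2^{|A\setminus A'|}f(A'):\ A'\subseteq A,\ A'\text{ good}\right\}.
\end{equation}
By (\ref{growth}), $F\ge|f|$ everywhere, and $F=f$ on good sets. A set $A'$ that is
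admissible for $A$ is also admissible for every superset of $A$. Therefore
$2^{-|A|}F(A)$ is a \emph{decreasing} function of $A$. The indicator ${\bf1}_{\rm bad}$
of the sets that are not good is increasing.

Harris's inequality \cite{harris} states that, under a product measure, an
increasing and a decreasing function have nonpositive covariance. Now
$2^{|A|}\mathbb P_p(A)$ is proportional to $\mathbb P_\delta(A)$, with
$\delta=2p/(1+p)\le2p$. Applying the inequality under $\mathbb P_\delta$, and using
Lemma \ref{typical}, we obtain
\begin{equation}
\E_p[F\,{\bf1}_{\rm bad}]\le\mathbb P_\delta({\rm bad})\,\E_pF\le\tfrac12\,\E_pF .
\end{equation}
It follows that
\begin{equation}
\E_pf\ \ge\ \E_p[F\,{\bf1}_{\rm good}]-\E_p[F\,{\bf1}_{\rm bad}]\ \ge\ 0 .
\end{equation}
Since $W$ was arbitrary, $\ve_c\ge p\eta\ge c/[(1+Q)\ell^6]$. This completes the
proof of Theorem \ref{main}.

\section{Applications: graph states and long-range interactions}

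\subsection{Graph states}

For an ordinary graph state, $\Theta$ is $\pi/2$ times the adjacency matrix. By
(\ref{Qbounds}), $Q$ equals the maximum degree $\Delta$. In this case the powers of
$\ell$ can be removed.

\begin{proposition}
For every graph state of maximum degree $\Delta\ge1$,
\begin{equation}
\frac1{30(\Delta+1)}\le\ve_c\le\frac{\ln(1+2\Delta)}{2\Delta}.
\end{equation}
\end{proposition}

The theorem of \cite{kiani} is stated in terms of the overlap degree of the
stabilizers, which can be $\Delta^2$. Our proof of the lower bound adapts the
deletion induction of that paper, and uses connected sets of flips as in
\cite{kay}.

\begin{proof}
Only the lower bound remains. Use the notation (\ref{KA}) with
$\eta=1/[30(\Delta+1)]$, and put $a=1+1/(\Delta+1)$. We show by induction on $|A|$
that $f(A)\ge f(A\setminus n)/a\ge0$ for all $n\in A$ and all witnesses. The
starting point is $K_\emptyset=1$.

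Sort the entries of $K_A-K_{A\setminus n}$ by the connected component $S\ni n$ of
$\supp\,\sigma$, and by the restriction $\tau$ of $\sigma$ to $S$. Each class sums
to $K^\tau_{A'}$, where $A'$ is $A$ with $S$ and its neighbors removed. There is no
coupling between $S$ and $A'$, and $K_{A'}\in\Sep$ by induction. Hence (S3) and
(\ref{flip}) give $|\Tr WK_{A'}^\tau|\le\eta^{|S|}f(A')$. By induction again,
$f(A')\le a^{(\Delta+1)|S|}f(A\setminus n)\le e^{|S|}f(A\setminus n)$. Therefore
\[
|f(A)-f(A\setminus n)|\le\sum_{k\ge1}(e\Delta)^{k-1}(2e\eta)^kf(A\setminus n)
\le\frac{f(A\setminus n)}{\Delta+2}.
\]
Since $1-1/a=1/(\Delta+2)$, the induction is complete.
\end{proof}

\subsection{Power-law interactions}

Place the qubits at the points $r_n$ of $\{1,\dots,N\}^D$, so that $L=N^D$. Take
\begin{equation}
\Theta_{mn}=\frac{Jt}{|r_m-r_n|^{\nu}},\qquad \Gamma=\gamma t\,1,\qquad\Lambda=0,
\end{equation}
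with $J,\gamma,\nu>0$. This describes an Ising interaction with Markovian local
dephasing. Let $t_*$ be the supremum of the times at which $K_t\notin\Sep$. In
this subsection constants may depend on $J,\gamma,\nu$ and $D$.

\begin{theorem}
Let $\Sigma_L=L^{1-\nu/D}$ if $\nu<D$, and $\Sigma_L=\ln L$ if $\nu=D$. In these
cases, for large $L$,
\begin{equation}
\ln\Sigma_L-C\ \le\ \gamma t_*\ \le\ \ln\Sigma_L+7\ln\ell+C .
\end{equation}
If $\nu>D$, then $t_*\le C$ for all $L$.
\end{theorem}

\begin{proof}
Let $\nu\le D$. Equation (\ref{Qbounds}) gives $Q\le Ct\Sigma_L$. By Theorem
\ref{main}, $K_t$ is separable whenever
$\gamma t\ge\ln(1+Ct\Sigma_L)+6\ln\ell+C$. This holds for all $t$ beyond the stated
upper bound.

For the lower bound, take $\frac12\ln\Sigma_L\le\gamma t\le\ln\Sigma_L$. Let
$\sigma$ be the indicator of the sublattice of spacing
$a=\lceil(Mt\Sigma_L)^{1/D}\rceil$, where $M$ is a constant to be chosen. For large
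$L$ we have $a\le N^{1-c}$. A fixed fraction of the sites $m$ lie at distance at
least $a/4$ from this sublattice. For these sites, summing over shells gives
\[
(\Theta\sigma)_m\asymp t\,a^{-\nu}\sum_{1\le j\le N/a}j^{D-1-\nu}
\asymp t\,a^{-D}\Sigma_L\asymp1/M,
\]
where $\asymp$ denotes equality up to constant factors independent of $M$. Fix $M$
so large that these phases are at most $1$. Since $|\sigma|\le L/a^D$, we get
$Q\ge ca^D\ge ct\Sigma_L$. As $t\asymp\ln\Sigma_L$, Theorem \ref{main} gives
$\ve_c\le C/\Sigma_L$. So $K_t$ is entangled at $\gamma t=\ln\Sigma_L-C$, for a
large enough $C$.

Let $\nu>D$, and reduce the entries of $\Theta$ modulo $\pi$. For $t\ge1$,
\[
\|\Theta\|\le\max_n\sum_{m\ne n}\min\left(\pi/2,\,Jt|r_m-r_n|^{-\nu}\right)\le Ct^{D/\nu}.
\]
This is less than $\gamma t$ after a time independent of $L$, and Lemma \ref{gauss}
applies.
\end{proof}

\section{Entanglement analysis for the Ohmic bath}

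We now take $I(\omega)=(\gamma_0/\pi)\,\omega e^{-\omega/\omega_c}$, as in
\cite{brs}, and $T>0$. The noise is now strongly correlated between qubits.
Equation (\ref{phases}) gives, as $t\to\infty$,
\begin{equation}
\Theta_{nm}=t\,{\cal J}(t_n-t_m)-\frac{\gamma_0}2+o(1),\qquad
{\cal J}(u)=\frac{\gamma_0\omega_c}{\pi(1+\omega_c^2u^2)} .
\label{ohmtheta}
\end{equation}

\subsection{Localized decoherence model}

Consider a chain $t_n=nt_s$ with $\omega_ct_s\ge1$. Define $\kappa=2\gamma_0t_sT$
and
\begin{equation}
\chi_0=\min_{|u|\le\pi}\ \sum_{j\in\mathbb Z}e^{-|u+2\pi j|/\omega_ct_s}\,
\frac{4\sin^2(u/2)}{(u+2\pi j)^2}.
\end{equation}
Without the exponential factors the sum is identically $1$. Hence
$0<\chi_0\le1$, and $\chi_0\to1$ as $\omega_ct_s\to\infty$.

\begin{theorem}
(a) If $L=2$, then $K_t$ is separable for all sufficiently large $t$.

(b) For any $L$, the same holds if $e^{-2\alpha}\chi_0\,\kappa\ge\ln4L$.

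(c) If $L\ge4$ and
\[
e^{2\alpha}\kappa\le\ln L-\ln\ln L-(1+e^{2\alpha})\gamma_0\omega_ct_s-C,
\]
then $K_t$ is entangled on a set of times of lower density at least $1/4$.
\end{theorem}

Permanent death thus sets in at a temperature of order $\ln L/\gamma_0t_s$. For
$\alpha=0$ and large $L$, the two bounds on that temperature differ by the factor
$\chi_0$. In a wide-band bath they both approach $\ln L/2\gamma_0t_s$.

\begin{proof}
If $\sum_nx_n\ne0$, then $\hat x(0)\neq0$, and (\ref{gamma}) shows that
$x^T\Gamma^0x\to\infty$. If $\sum_nx_n=0$, put $v_k=x_1+\dots+x_k$ for $k<L$. Then
$\hat x=(1-e^{i\omega t_s})\hat v$, where $|\hat v|^2$ is even and has period
$2\pi/t_s$. Folding the frequency axis onto one period and using Parseval's
identity, we get
\begin{equation}
\int_0^\infty\frac{|\hat x|^2}{\omega^2}\,d\omega=\pi t_s\|v\|_2^2,\qquad
\int_0^\infty e^{-\omega/\omega_c}\frac{|\hat x|^2}{\omega^2}\,d\omega
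\ge\chi_0\,\pi t_s\|v\|_2^2 .
\label{fold}
\end{equation}
For such $x$ the term $\cos\omega t$ in (\ref{gamma}) drops out as $t\to\infty$, by
the Riemann--Lebesgue lemma. We also have
$2T\le\omega\coth(\omega/2T)\le2T+\omega$ and
$\omega e^{-\omega/\omega_c}\le\omega_c/e$. Therefore
\begin{equation}
\chi_0\,\kappa\,\|v\|_2^2\ \le\ \lim_{t\to\infty}x^T\Gamma^0x\ \le\
(\kappa+\gamma_0\omega_ct_s)\,\|v\|_2^2 .
\label{limit}
\end{equation}
Put $\beta=\exp(-e^{-2\alpha}\chi_0\kappa)<1$.

(a) All off-diagonal entries of $K_t$ tend to zero, except the two with
$\sigma=\pm(1,-1)$. Their modulus is at most $\beta+o(1)$. The partial transpose
thus has eigenvalues at least $1-\beta-o(1)>0$. For two qubits this implies
separability \cite{ppt}.

(b) Patterns $\sigma$ with zero sum have distinct integer vectors $v$. Since
$\beta\le1/4L$,
\[
\limsup_{t\to\infty}\sum_{\sigma\ne0}e^{-\sigma^T\Gamma\sigma}
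\le\Big(\sum_{k\in\mathbb Z}\beta^{k^2}\Big)^{L-1}-1\le e^{4/7}-1<1 .
\]
Lemma \ref{ball} applies at all large times.

(c) Group the qubits into $N=\lfloor L/2\rfloor$ pairs $(2j-1,2j)$. Restrict both
indices of $K_t$ to $z_{2j}=-z_{2j-1}$, and fix the last qubit if $L$ is odd. Each
pair becomes one qubit. If $K_t$ is separable, so is the restricted kernel. Up to
local rotations it has the form (\ref{kernel}), with matrices
$\Gamma'=E^T\Gamma E$, $\Theta'=E^T\Theta E$ and $\Lambda'=E^T\Lambda E$, where
$Ey=(y_1,-y_1,y_2,-y_2,\dots)$.

For $x=Ey$ we have $\|v\|_2=\|y\|_2$. So (\ref{gamma}) and (\ref{limit}) give
\[
\limsup_{t\to\infty}\|\Gamma'\|\le e^{2\alpha}(\kappa+\gamma_0\omega_ct_s).
\]
By (\ref{phases}),
$|x'^T\Lambda x|\le(2\gamma_0\omega_c/\pi e)\int_0^\infty|\hat x'||\hat x|\,\omega^{-2}d\omega$.
The Cauchy--Schwarz inequality and (\ref{fold}) then give
$\|\Lambda'\|\le\gamma_0\omega_ct_s$.

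The phases, in contrast, keep growing. By (\ref{ohmtheta}), for $1\le j<N$,
\[
\Theta'_{1,j+1}=t\left[2{\cal J}(2jt_s)-{\cal J}((2j-1)t_s)-{\cal J}((2j+1)t_s)\right]+o(1).
\]
The bracket is nonzero, because ${\cal J}$ is strictly convex for
$u\ge1/\omega_c$. The long-time average of
$(N-1)^{-1}\sum_j\sin^2\Theta'_{1,j+1}$ is therefore $1/2$. This quantity is at
most $1$, so it is at least $1/3$ on a set of lower density at least $1/4$. At
those times $Q(\Theta')\ge(N-1)/3$ by (\ref{Qbounds}). Theorem \ref{main} gives
$\Gamma_c(\Theta')\ge\ln L-\ln\ln L-C$, and (\ref{general}) completes the proof.
\end{proof}

\subsection{Collective decoherence model}

For completeness we treat equal $t_n$, where the two-qubit behavior is known
\cite{braun,smetana}. Here $\Lambda=0$, $\sigma^T\Gamma\sigma=G(t)(\sum_n\sigma_n)^2$
for a finite $G(t)\ge0$, and every $\Theta_{nm}$ equals
$\theta(t)=(\gamma_0/\pi)(\omega_ct-\arctan\omega_ct)$.

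If $\sin\theta=0$, then $K_t$ is separable by (S2). Conversely, suppose
$K_t\in\Sep$. Fix all but two qubits, remove the resulting local rotations, and
let $\tilde K\ge0$ be the partial transpose on the first qubit. The vector
$|\Phi\rangle=|1,1\rangle-|{-1},{-1}\rangle$ has
$\langle\Phi|\tilde K|\Phi\rangle=0$. Positivity then forces
\[
0=\langle\Phi|\tilde K|1,-1\rangle=2ie^{-G}\sin\theta .
\]
So, for every $L$, the state is entangled except at the isolated times when
$\theta\in\pi\mathbb Z$. These times depend on neither $T$ nor $\alpha$, which
accounts for the insensitivity to squeezing observed in \cite{brs}.

\section{Conclusions}

We have located the sudden death of entanglement under QND dynamics for any number
of qubits and any pattern of Ising phases. With equal, independent dephasing the
critical exponent is $\ln(1+Q)+O(\ln\ell)$, where $Q$ is the number of records per
flipped spin. Equation (\ref{general}) carries the bounds over to correlated noise.
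The lower and upper bounds are governed by the same number for each individual
system. It follows that one partial transpose test already detects the threshold
for full separability, to within the stated accuracy.

For power-law interactions this gives three regimes for the lifetime, with the
exact leading coefficient when $\nu<D$. For the Ohmic bath it confirms the
two-qubit picture of \cite{brs} and shows where that picture ends. At any fixed
temperature, a long enough chain in the localized regime is entangled at
arbitrarily late times.

Our results concern the presence of entanglement, and make no claim about its
amount or its distillability. The power $\ell^6$ has not been optimized, and we
have not determined the smallest possible gap in Theorem \ref{main}. Nor have we
given an efficient algorithm for $Q$ in general. The argument of Section IV E uses
only the growth bound (\ref{growth}) and the fact that subsets of good sets are
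good. It may therefore be useful for other kinds of local noise.

\end{document}
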